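\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{ELKO THEORY, EXTRA DIMENSIONS AND BOTT PERIODICITY}

\bigskip

\textbf{Abstract}
\end{center}

We derive the Elko equations, together with charge conjugation, dual
helicity and the spin sums, from the non-zero Kaluza-Klein modes of a
massless Dirac equation. We also prove the converse: in any dimension
$D\geq 4$, all rotationally covariant Elko spin sums, including those with
Wigner degeneracy, arise in this way from $D+1$ dimensions. This fixes the
least number of states compatible with rotations. Finally, we show that an
Elko basis with continuous spin sums exists unless $D\equiv 3,4 \pmod 8$ and
the number of flavors is odd. Thus the singular axis of the original theory
is unavoidable in four and eleven dimensions, and can be removed in five to
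ten.

\bigskip

Pacs numbers: 04.20.Gz, 11.10.Kk, 11.30.Cp, 95.35.+d

\newpage

\noindent Elko spinors were introduced by Ahluwalia and Grumiller \cite{AG}
as the expansion coefficients of a fermion of mass dimension one, a
candidate for dark matter (see Ref.~\cite{review} for a review). They are
eigenspinors of charge conjugation whose two Weyl components have opposite
helicities. Their spin sums contain a matrix that depends on the azimuthal
angle of the momentum, and is therefore singular on a preferred axis
\cite{ALS}. This has motivated a restriction of the theory to
$(1+1)$-dimensions \cite{Lee}. More recently, rotational symmetry has been
recovered in four dimensions by doubling the number of states, which is known
as Wigner degeneracy \cite{AHL,AGHLP,LLZ}.

Extra dimensions entered the subject through the localization of Elko fields
on branes \cite{Liu}. Nieto \cite{Nieto} then obtained the four-dimensional
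Elko equation as the zero mode of a massive equation of Dirac type in five or
more dimensions. (Relations with Dirac spinors inside four dimensions are
given in Refs.~\cite{RH,Nikitin,LLZ}.) His derivation concerns the equation
alone, and does not produce the dual helicity or the spin sums. It leaves open
the non-zero modes, the Majorana condition in higher dimensions and the
$(2+2)$-signature.

In this work we obtain the whole spinor structure from the non-zero modes of
a massless Dirac equation (result A below). We then prove that this
mechanism accounts for every rotationally covariant choice of spin sums
(result B), and we determine all the cases in which the singular axis can be
removed without adding states (results C and D). As far as we know, neither
the converse nor the classification has been given before. The main outside
tools are the table of real Clifford modules and the theorem of Atiyah, Bott
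and Shapiro \cite{ABS,LM}.

Let us begin by formulating the theory in $D=n+1\geq 4$ dimensions, with
$\eta^{\mu\nu}=\mathrm{diag}(-1,1,\dots,1)$. Charge conjugation is an
antiunitary operator $C$, with $C^{2}=1$, that anticommutes with the
$\gamma$-matrices. In a basis in which $C$ is complex conjugation one has
\begin{equation}
\gamma^{\mu}=i\Gamma^{\mu},\qquad
\Gamma^{\mu}\Gamma^{\nu}+\Gamma^{\nu}\Gamma^{\mu}=2\eta^{\mu\nu},
\label{cliff}
\end{equation}
where the $\Gamma^{\mu}$ are real orthogonal matrices acting on
$S=\mathbb{R}^{N}$. So $\Gamma^{0}$ is antisymmetric and the $\Gamma^{i}$ are
symmetric. Spinors take values in $S\otimes\mathbb{C}$.

The module $S$ is an orthogonal sum of $r$ irreducible modules, and we call
$r$ the number of flavors. The dimension $N_{D}$ of an irreducible module and
the algebra of real matrices commuting with its $\Gamma^{\mu}$ are \cite{LM}
\begin{equation}
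\begin{array}{c|cccccccc}
D & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11\\ \hline
N_{D} & 4 & 8 & 16 & 16 & 32 & 32 & 32 & 32\\
\text{commutant} & \mathbb{R} & \mathbb{C} & \mathbb{H} & \mathbb{H} &
\mathbb{H} & \mathbb{C} & \mathbb{R} & \mathbb{R}
\end{array}
\label{table}
\end{equation}
The commutant has period $8$, and $N_{D+8}=16N_{D}$. All congruences for $D$
will be modulo $8$. The irreducible module is unique except for
$D\equiv 3,7$, where there are two, distinguished by the sign of
$\Gamma^{0}\Gamma^{1}\cdots\Gamma^{n}$. In that case we write $r=r_{+}+r_{-}$.
For $D=5,\dots,9$ one flavor consists of two Dirac spinors, as the existence
of $C$ requires.

Write a momentum of mass $m>0$ as $p_{\mu}=(-E,\mathbf{p})$, with
$E=m\cosh\chi$, $\mathbf{p}=m\omega\sinh\chi$, $\chi>0$ and $\omega$ on the
unit sphere $\mathbb{S}^{n-1}$. For a spatial vector $e$ put
$\Gamma_{e}=e_{i}\Gamma^{i}$, and define
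\begin{equation}
h=h(\omega)=\Gamma^{0}\Gamma_{\omega},\qquad L=e^{-\chi h/2}.
\label{h}
\end{equation}
The matrix $h$ is real and symmetric, anticommutes with $\Gamma^{0}$ and
satisfies $h^{2}=1$. The matrix $L$ is the boost, and
\begin{equation}
\Gamma^{\mu}p_{\mu}=-m\Gamma^{0}e^{\chi h}=-mL\Gamma^{0}L^{-1}.
\label{boost}
\end{equation}
In four dimensions and in the Weyl representation, $h$ is
$\mathrm{diag}(\sigma\cdot\omega,-\sigma\cdot\omega)$ up to a sign. Its
eigenspinors are thus the spinors of dual helicity (compare
Ref.~\cite{Romero}), and we use this name for them in every dimension.

An Elko pair is a solution of
\begin{equation}
\left(\gamma^{\mu}p_{\mu}\delta_{a}^{b}
+i\kappa m\,\varepsilon_{a}{}^{b}\right)\lambda_{b}^{\kappa}=0,\qquad
C\lambda_{a}^{\kappa}=\kappa\lambda_{a}^{\kappa}.
\label{elko}
\end{equation}
Here $a,b=\pm$ and $\varepsilon_{+}{}^{-}=1=-\varepsilon_{-}{}^{+}$. The sign
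$\kappa=\pm$ distinguishes self-conjugate from anti-self-conjugate spinors.
Note that $C$ acts on the amplitudes in momentum space. It cannot be imposed
pointwise on a solution $\psi_{a}(x)$ of the corresponding differential
equation: since $-i\gamma^{\mu}\partial_{\mu}$ is real and $im\varepsilon$ is
imaginary, the condition $C\psi_{a}(x)=\kappa\psi_{a}(x)$ would force
$\psi_{a}=0$.

As in Refs.~\cite{AG,ALS,AGHLP}, we take $\lambda=L\xi$, where the rest
spinor $\xi$ depends at most on $\omega$. By (\ref{boost}), the first equation
in (\ref{elko}) becomes
\begin{equation}
\Gamma^{0}\xi_{\pm}^{\kappa}=\pm\kappa\,\xi_{\mp}^{\kappa}.
\label{rest}
\end{equation}
It follows that the usual Elko dual is
\begin{equation}
\tilde{\lambda}_{\pm}^{\kappa}\equiv
\mp i(\lambda_{\mp}^{\kappa})^{\dagger}\gamma^{0}
=\kappa\,(\xi_{\pm}^{\kappa})^{\dagger}L^{-1}.
\label{dual}
\end{equation}

Now take $q$ pairs $\lambda_{aj}^{\kappa}$, $j=1,\dots,q$, for each $\kappa$,
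and form the spin sums
$\Sigma^{\kappa}=\sum_{a,j}\lambda_{aj}^{\kappa}\tilde{\lambda}_{aj}^{\kappa}$.
The associated field is
\begin{equation}
\Lambda(x)=\int\frac{d^{n}p}{(2\pi)^{n}\sqrt{2mE}}\sum_{a,j}
\left(c_{aj}\lambda_{aj}^{+}e^{ipx}
+d_{aj}^{\dagger}\lambda_{aj}^{-}e^{-ipx}\right),
\label{field}
\end{equation}
with canonical fermionic operators $c$ and $d$. It has $2q$ particle states
for each momentum. The dual field $\tilde{\Lambda}$ is built from the dual
spinors, the adjoint operators and the conjugate exponentials. We call the
spinors an \emph{Elko system} if
\begin{equation}
\Sigma^{+}(\mathbf{p})-\Sigma^{-}(\mathbf{p})=2m,\qquad
\Sigma^{+}(\mathbf{p})+\Sigma^{-}(-\mathbf{p})=0.
\label{axioms}
\end{equation}
The first condition is the completeness relation. The second says that
$\Lambda$ and $\tilde{\Lambda}$ anticommute at equal times, because their
anticommutator is the Fourier transform of
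$[\Sigma^{+}(\mathbf{p})+\Sigma^{-}(-\mathbf{p})]/2mE$. We assume neither
linear independence nor dual helicity. The definition therefore covers both
the original spinors \cite{AG,ALS}, with $q=1$, and the doubled ones
\cite{AGHLP}, with $q=2$.

The possible spin sums have a simple description. \emph{They are exactly the
matrices}
\begin{equation}
\Sigma^{\kappa}=m\left(G(\omega)+\kappa\right),
\label{sums}
\end{equation}
\emph{where $G$ is real and symmetric, has its eigenvalues in $[-1,1]$, and
satisfies}
\begin{equation}
[G(\omega),\Gamma^{0}]=0,\qquad [G(\omega),h(\omega)]=0,\qquad
G(-\omega)=-G(\omega).
\label{G}
\end{equation}

To prove this, put
$2mP^{\kappa}=\sum_{a,j}\xi_{aj}^{\kappa}(\xi_{aj}^{\kappa})^{\dagger}$. Each
$\xi$ is real or imaginary, so $P^{\kappa}$ is real, symmetric and
non-negative. By (\ref{rest}) it commutes with $\Gamma^{0}$, and by
(\ref{dual}) one has $\Sigma^{\kappa}=2m\kappa LP^{\kappa}L^{-1}$.
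Completeness means that $P^{\pm}=(1\pm G)/2$ for some $G$. Since
$L(-\mathbf{p})=L(\mathbf{p})^{-1}$, the second condition in (\ref{axioms})
reads
\begin{equation}
L^{2}G(\omega)L^{-2}=-G(-\omega).
\label{sym}
\end{equation}
The right hand side is symmetric. Comparing (\ref{sym}) with its transpose,
one finds that $G(\omega)$ commutes with $L^{4}=\cosh 2\chi-h\sinh 2\chi$,
and hence with $h$. This gives (\ref{sums}) and (\ref{G}).

Conversely, let $G$ have the stated properties, and introduce the real space
\begin{equation}
V(\omega)=\{w\in S:\ h(\omega)w=w\}.
\label{V}
\end{equation}
The matrix $\Gamma^{0}$ maps $V(\omega)$ onto its orthogonal complement
$V(-\omega)$. Write the restriction of $m(1+\kappa G)$ to $V(\omega)$ as
$\sum_{j}w_{j}w_{j}^{T}$, with $\frac12\mathrm{rank}(1+\kappa G)$ non-zero
terms. Then $\xi_{+j}^{\kappa}=\sqrt{\kappa}\,w_{j}$ and
$\xi_{-j}^{\kappa}=\kappa\Gamma^{0}\xi_{+j}^{\kappa}$, where $\sqrt{-1}=i$,
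define an Elko system of dual helicity with the spin sums (\ref{sums}).

Counting eigenvalues, one also obtains for every Elko system
\begin{equation}
N+\mathrm{rank}(1-G^{2})=\mathrm{rank}\,P^{+}+\mathrm{rank}\,P^{-}\leq 4q.
\label{rank}
\end{equation}
When $4q=N$ the spinors form a basis, and we speak of an \emph{Elko basis}.
By (\ref{rank}) and the preceding construction, $G$ comes from an Elko basis
if and only if
\begin{equation}
G^{2}=1,\qquad \mathrm{tr}\,G=0.
\label{basis}
\end{equation}
We call a system \emph{regular} if $G$ is continuous on $\mathbb{S}^{n-1}$,
and \emph{isotropic} if $RG(\omega)R^{-1}=G(R\omega)$ for all rotations
$R\in\mathrm{Spin}(n)$. These are conditions on the spin sums only. The
individual spinors need not be continuous.

We are ready to consider five dimensions. From the $4\times 4$ matrices
$\Gamma_{(4)}^{\mu}$ form
\begin{equation}
\Gamma^{\mu}=\begin{pmatrix}\Gamma_{(4)}^{\mu}&0\\0&-\Gamma_{(4)}^{\mu}
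\end{pmatrix},\qquad
X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\label{five}
\end{equation}
The real matrix $X$ satisfies
\begin{equation}
X^{T}=X,\qquad X^{2}=1,\qquad X\Gamma^{\mu}+\Gamma^{\mu}X=0.
\label{X}
\end{equation}
Thus $\gamma^{y}=-iX$ is the $\gamma$-matrix of an extra spatial coordinate
$y$, and the massless Dirac equation is
\begin{equation}
\left(\gamma^{\mu}\partial_{\mu}+\gamma^{y}\partial_{y}\right)\Psi=0.
\label{dirac}
\end{equation}
Take a Kaluza-Klein mode $\Psi=Lv\,e^{ipx+imy}$. (For a negative momentum
along $y$, replace $X$ by $-X$.) Since $X$ commutes with $h$, formula
(\ref{boost}) reduces (\ref{dirac}) to $\Gamma^{0}v=-Xv$, that is,
\begin{equation}
\Gamma^{0}Xv=v.
\label{v}
\end{equation}
This equation is real. Define
\begin{equation}
G(\omega)=h(\omega)X.
\label{hX}
\end{equation}
The matrices $G$ and $\Gamma^{0}X$ are commuting symmetric involutions.
Moreover, $\Gamma^{0}X$ and $G\Gamma^{0}X$ anticommute with $h$, while $G$
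anticommutes with $\Gamma_{e}$ for $e\perp\omega$. All three are therefore
traceless, and the real solutions of (\ref{v}) with $Gv=\kappa v$ form a space
of dimension $N/4$. Choose in it an orthogonal basis $v_{j}^{\kappa}$ with
$|v_{j}^{\kappa}|^{2}=4m$, and set
\begin{equation}
\xi_{\pm j}^{\kappa}=\frac{\sqrt{\kappa}}{2}\,(1\pm h)v_{j}^{\kappa}.
\label{xi}
\end{equation}

These spinors satisfy $C\xi=\kappa\xi$ and $h\xi_{\pm}=\pm\xi_{\pm}$. From
$\Gamma^{0}v=-Xv=-\kappa hv$ one gets
\begin{equation}
\Gamma^{0}\xi_{\pm}^{\kappa}
=-\kappa\frac{\sqrt{\kappa}}{2}(1\mp h)hv=\pm\kappa\,\xi_{\mp}^{\kappa},
\end{equation}
which is the Elko equation (\ref{rest}), with the correct sign for each
eigenvalue of $C$. To find the spin sums, observe that
$U=\sum_{j}v_{j}^{\kappa}(v_{j}^{\kappa})^{T}=m(1+\kappa G)(1+\Gamma^{0}X)$.
Hence
\begin{equation}
2mP^{\kappa}=\tfrac12(U+hUh)=m(1+\kappa G).
\end{equation}
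The matrix (\ref{hX}) obeys (\ref{G}) and (\ref{basis}), and it is isotropic
because $X$ commutes with rotations.

Only (\ref{cliff}) and (\ref{X}) have been used, so the conclusion holds in
every dimension.

\medskip
\noindent\textbf{A.} \emph{For any module with a matrix $X$ as in (\ref{X}),
each non-zero Kaluza-Klein mode of the massless Dirac equation in $D+1$
dimensions yields, through (\ref{xi}), an isotropic Elko basis of dual
helicity in $D$ dimensions. Its mass is the Kaluza-Klein mass and its spin
sums are $m(hX\pm 1)$.}
\medskip

The same applies to every non-zero mode $k_{\alpha}$ on a flat torus of any
dimension. One takes $m=|k|$ and $X=\Gamma^{\alpha}k_{\alpha}/m$, where the
real matrices $\Gamma^{\alpha}=i\gamma^{\alpha}$ belong to the internal
directions.

One may also keep only part of the components. Suppose that the construction
is made on a module $\hat{S}$ of dimension $\hat{N}$, and that
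$S\subset\hat{S}$ is invariant under the $\Gamma^{\mu}$, though not
necessarily under $X$. The orthogonal projector $\Pi$ onto $S$ commutes with
$\Gamma^{\mu}$ and $C$. So the spinors $\Pi\lambda$ form an isotropic Elko
system on $S$, with
\begin{equation}
2q=\hat{N}/2,\qquad G=h\,\Pi X\Pi .
\label{red}
\end{equation}
We call this system a \emph{reduction} of the Dirac equation on $\hat{S}$.

Two known constructions appear here in the case (\ref{five}). If one writes
the amplitude of $\Psi$ as $(\psi_{+}+\psi_{-},\psi_{+}-\psi_{-})$, equation
(\ref{dirac}) becomes
$(\gamma_{(4)}^{\mu}p_{\mu}\delta_{a}^{b}+im\varepsilon_{a}{}^{b})\psi_{b}=0$,
which is the equation obtained in Ref.~\cite{Nieto}. If one projects on the
first four components, then $\Pi X\Pi=0$ and one finds four states with
$\Sigma^{\pm}=\pm m$. These are the spin sums of the theory with Wigner
degeneracy \cite{AGHLP}.

Let us now prove the converse. Take any isotropic Elko system on $S$, and let
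$e_{n}$ be the last coordinate vector. By (\ref{G}), the matrix $G(e_{n})$
commutes with $\Gamma^{0}$ and $\Gamma^{n}$. For $1\leq i<n$, the element
$R=\Gamma^{i}\Gamma^{n}$ is a rotation by $\pi$ that reverses $e_{n}$, so
\begin{equation}
RG(e_{n})R^{-1}=G(-e_{n})=-G(e_{n}).
\end{equation}
Hence $G(e_{n})$ anticommutes with these $\Gamma^{i}$. On the other hand,
$h(e_{n})$ commutes with them and anticommutes with $\Gamma^{0}$ and
$\Gamma^{n}$. Therefore $Y=h(e_{n})G(e_{n})$ anticommutes with all the
$\Gamma^{\mu}$. It is real and symmetric, with $Y^{2}\leq 1$, and it commutes
with rotations. Rotating $e_{n}$ into $\omega$ one obtains
\begin{equation}
G(\omega)=h(\omega)Y.
\label{hY}
\end{equation}

To turn $Y$ into a $\gamma$-matrix we use the dilation of a contraction due
to Halmos \cite{Halmos}. The matrix $Z=(1-Y^{2})^{1/2}$ commutes with $Y$ and
with the $\Gamma^{\mu}$, so these preserve its range $S'$. On
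$\hat{S}=S\oplus S'$ define
\begin{equation}
\hat{\Gamma}^{\mu}=\begin{pmatrix}\Gamma^{\mu}&0\\0&-\Gamma^{\mu}
\end{pmatrix},\qquad
X=\begin{pmatrix}Y&Z\\Z&-Y\end{pmatrix}.
\label{dil}
\end{equation}
Multiplying the blocks, one verifies (\ref{X}). Since $\Pi X\Pi=Y$, the
reduction (\ref{red}) reproduces (\ref{hY}). Finally, $G^{2}=Y^{2}$ and
(\ref{rank}) give $\hat{N}=N+\mathrm{rank}(1-G^{2})\leq 4q$. We have proved
the following.

\medskip
\noindent\textbf{B.} \emph{Every isotropic Elko system with $2q$ states in
$D$ dimensions has the spin sums of a reduction of a massless Dirac equation
in $D+1$ dimensions with at most $4q$ components. In particular, $S$ carries
an isotropic Elko basis if and only if it carries an extra $\gamma$-matrix as
in (\ref{X}).}
\medskip

The table (\ref{table}) makes the last condition explicit. For
$D\equiv 0,1,2,6$ one has $N_{D+1}=N_{D}$, so every module extends to $D+1$
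dimensions. For $D\equiv 4,5$ one has $N_{D+1}=2N_{D}$, so the modules that
extend are those with $r$ even. For $D\equiv 3,7$ the matrix $X$ anticommutes
with $\Gamma^{0}\cdots\Gamma^{n}$, which requires $r_{+}=r_{-}$. This is also
sufficient, by (\ref{dil}) with $Y=0$. Thus an isotropic Elko basis exists
exactly when
\begin{equation}
\begin{array}{ll}
D\equiv 0,1,2,6, & r\text{ arbitrary},\\
D\equiv 4,5, & r\text{ even},\\
D\equiv 3,7, & r_{+}=r_{-}.
\end{array}
\label{iso}
\end{equation}

For one flavor, result B also gives the least number of states of an
isotropic system:
\begin{equation}
(2q)_{\min}=N_{D+1}/2.
\label{min}
\end{equation}
Indeed, $4q\geq\hat{N}\geq N_{D+1}$. The bound is attained by a reduction,
because an irreducible module in $D+1$ dimensions contains a copy of each
irreducible module in $D$ dimensions, as the preceding discussion shows. For
$D=4$ formula (\ref{min}) gives the known doubling from two to four states
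\cite{AHL,AGHLP}. In general, doubling is necessary for $D\equiv 3,4,5,7$ and
unnecessary otherwise.

Let us next give up rotational symmetry, and ask only for an Elko basis
without singular directions. The answer differs from (\ref{iso}).

\medskip
\noindent\textbf{C.} \emph{A regular Elko basis exists on $S$ unless
$D\equiv 3,4$ and $r$ is odd. When it exists, $G$ can be chosen linear in
$\omega$. In the exceptional cases the spin sums of every Elko basis are
discontinuous along at least one axis, and there is a basis with exactly one
such axis.}
\medskip

We start with existence. Suppose that there is a real antisymmetric matrix
$I$, with $I^{2}=-1$, that commutes with all the $\Gamma^{\mu}$. Then
$T=I\Gamma^{0}$ is a symmetric involution that commutes with $\Gamma^{0}$ and
anticommutes with every $h(\omega)$. On the eigenspace $T=1$ the matrix
$\Gamma^{0}$ is an orthogonal complex structure, so this eigenspace has an
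orthonormal basis of the form $f_{l},\Gamma^{0}f_{l}$. The constant symmetric
matrix
\begin{equation}
Q=\sum_{l}\left[f_{l}f_{l}^{T}-(\Gamma^{0}f_{l})(\Gamma^{0}f_{l})^{T}\right]
\end{equation}
anticommutes with $\Gamma^{0}$ and satisfies $Q^{2}=(1+T)/2$. Since $h$
exchanges the two eigenspaces of $T$, one also has $QhQ=0$ and
$\mathrm{tr}(hQ)=0$. It follows that
\begin{equation}
G(\omega)=h(\omega)Q+Qh(\omega)
\label{hQ}
\end{equation}
is symmetric and traceless, satisfies (\ref{G}), and has
\begin{equation}
G^{2}=Q^{2}+hQ^{2}h=\tfrac12(1+T)+\tfrac12(1-T)=1.
\end{equation}
So (\ref{hQ}) defines a regular Elko basis.

An irreducible module with commutant $\mathbb{C}$ or $\mathbb{H}$ has such an
$I$. In fact, the commutant is closed under transposition and its symmetric
elements are scalars, so it contains a non-zero antisymmetric element, whose
square is a negative scalar. Taking direct sums, this settles
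$D\equiv 5,6,7,0,1$. For $D\equiv 2$ one uses (\ref{hX}). For $D\equiv 3,4$
and $r$ even, group the irreducible summands in pairs. Two equivalent
summands admit $I=1\otimes\varepsilon$, and two inequivalent summands admit
$X$. In all these cases $G$ is linear in $\omega$.

To treat the remaining cases, put $k=D-2=n-1$ and regard the spaces
(\ref{V}) as a real vector bundle $V$ of rank $N/2$ over $\mathbb{S}^{k}$.
Let $W=V(e_{n})$. The maps
\begin{equation}
w\mapsto(1+h(\omega))w,\qquad w\mapsto(1+h(\omega))\Gamma^{0}w
\label{triv}
\end{equation}
send $W$ into $V(\omega)$. The scalar products of the images with $w$ and
$\Gamma^{0}w$, respectively, are $(1+\omega_{n})|w|^{2}$ and
$(1-\omega_{n})|w|^{2}$. Hence (\ref{triv}) trivializes $V$ over the two closed
hemispheres. At a point $u$ of the equator, $\Gamma_{u}$ preserves $W$ and
\begin{equation}
(1+h(u))w=(1+h(u))h(u)w=(1+h(u))\Gamma^{0}(\Gamma_{u}w).
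\end{equation}
So the transition function is $\Gamma_{u}$. After multiplication by the
constant matrix $\Gamma^{k}$, which does not change the bundle, it becomes
\begin{equation}
u_{k}+\sum_{i=1}^{k-1}u_{i}J_{i},\qquad
J_{i}J_{j}+J_{j}J_{i}=-2\delta_{ij},
\label{clutch}
\end{equation}
where $J_{i}=\Gamma^{k}\Gamma^{i}$ acts on $W$.

Recall that $\widetilde{KO}(\mathbb{S}^{k})$ is the group of real vector
bundles over $\mathbb{S}^{k}$, taken up to the addition of trivial bundles.
We need the following case of the Atiyah-Bott-Shapiro theorem
(Ref.~\cite{ABS}, Section 11; see also Ref.~\cite{LM}, Chapter I, Section 9).
\emph{For $k=8j+1$ and $k=8j+2$ one has
$\widetilde{KO}(\mathbb{S}^{k})=\mathbb{Z}_{2}$. The non-zero element is the
bundle with transition function (\ref{clutch}), where the $J_{i}$ form an
irreducible real representation. This representation has dimension $16^{j}$
and $2\cdot 16^{j}$, respectively.} These values of $k$ correspond to
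$D\equiv 3,4$, and by (\ref{table}) the two dimensions equal $N_{D}/2$. Thus
$W$ contains $r$ irreducible representations, and
\begin{equation}
[V]=r \bmod 2.
\label{class}
\end{equation}
For $D=4$ this class is known in band theory as the $\mathbb{Z}_{2}$ monopole
charge of a real Dirac point \cite{ZL}.

Suppose now that a regular Elko basis exists. Since $G$ is continuous,
commutes with $h$ and satisfies $G^{2}=1$, it splits $V$ into two subbundles
$F_{\pm}$, on which $G=\pm 1$. If $w\in F_{\pm}(-\omega)$, then
$h(\omega)w=-w$ and $G(\omega)w=\mp w$. By (\ref{G}),
\begin{equation}
h(\omega)\Gamma^{0}w=\Gamma^{0}w,\qquad
G(\omega)\Gamma^{0}w=\mp\Gamma^{0}w.
\end{equation}
Therefore $\Gamma^{0}$ identifies $F_{-}$ with $A^{\ast}F_{+}$, where
$A(\omega)=-\omega$ is the antipodal map. But $A^{\ast}$ is an automorphism of
$\mathbb{Z}_{2}$, so it is the identity, and
\begin{equation}
[V]=[F_{+}]+A^{\ast}[F_{+}]=2[F_{+}]=0.
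\end{equation}
For odd $r$ this contradicts (\ref{class}). Hence $G$ is discontinuous at some
$\omega$ and, being odd, also at $-\omega$.

It remains to see that one axis is enough. For $\omega\neq\pm e_{n}$ take
\begin{equation}
G(\omega)=h(\omega)\Gamma_{e(\omega)},\qquad
e(\omega)=\frac{e_{n}-\omega_{n}\omega}{\sqrt{1-\omega_{n}^{2}}},
\label{axis}
\end{equation}
and put $e(\pm e_{n})=e_{1}$. The unit vector $e(\omega)$ is even and
orthogonal to $\omega$, so $G$ is a symmetric involution satisfying
(\ref{G}). It is traceless because it anticommutes with $\Gamma_{f}$ for any
$f$ orthogonal to both $\omega$ and $e(\omega)$. This completes the proof of
result C.

In four dimensions (\ref{axis}) equals
$\pm\gamma^{5}(\gamma^{1}\sin\phi-\gamma^{2}\cos\phi)$, where $\phi$ is the
azimuthal angle. This is the matrix of the original theory (see formula (31)
in Ref.~\cite{ALS}). Its singular set is therefore the smallest possible, and
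no other choice of phases or rest spinors within (\ref{elko}) and
(\ref{axioms}) removes it without adding states.

The obstruction also has a meaning in position space. For an Elko basis with
measurable $G$, formulas (\ref{field}), (\ref{sums}) and (\ref{G}) give
\begin{equation}
\{\Lambda(t,\mathbf{x}),\partial_{t}\tilde{\Lambda}(t,\mathbf{0})\}
=i\delta(\mathbf{x})+iK(\mathbf{x}),\qquad
K(\mathbf{x})=\int\frac{d^{n}p}{(2\pi)^{n}}\,
e^{i\mathbf{p}\cdot\mathbf{x}}G(\omega),
\label{K}
\end{equation}
as in four dimensions \cite{ALS}. The distribution $K$ is odd and homogeneous
of degree $-n$. If $G$ is linear in $\omega$, then $K$ is a Riesz kernel
\cite{Stein}, a constant multiple of
$G(\mathbf{x}/|\mathbf{x}|)/|\mathbf{x}|^{n}$.

Conversely, assume only that $K$ is a matrix-valued measure away from the
origin. By homogeneity it has there the form $d\nu(\theta)\,d\rho/\rho$, where
$\mathbf{x}=\rho\theta$ and $\nu$ is a finite odd measure on the sphere. The
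difference between $K$ and the principal value of this measure is supported
at the origin and homogeneous of degree $-n$. It is thus a multiple of
$\delta(\mathbf{x})$, and it vanishes because it is odd. The truncated
integrals $\int\sin(\rho s)\,d\rho/\rho$ are uniformly bounded and tend to
$\frac{\pi}{2}\mathrm{sgn}\,s$. So the Fourier transform gives, for almost
every $\omega$,
\begin{equation}
G(\omega)=-\frac{i\pi}{2}\int\mathrm{sgn}(\omega\cdot\theta)\,d\nu(\theta).
\label{sgn}
\end{equation}
If the variation $|\nu|$ vanishes on every great sphere
$\omega\cdot\theta=0$, the right hand side is continuous, by dominated
convergence. It is then real and symmetric and satisfies (\ref{G}) and
(\ref{basis}) everywhere, so it defines a regular basis. Combining this with
result C we obtain the following.

\medskip
\noindent\textbf{D.} \emph{If $D\equiv 3,4$ and $r$ is odd, the non-local term
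$K$ of an Elko basis is never a locally integrable function on
$\mathbb{R}^{n}\setminus\{0\}$. If it is a measure there, its variation gives
positive weight to some hyperplane through the origin. In all other cases
there is an Elko basis for which $K$ is smooth away from the origin.}
\medskip

For one flavor, our results can be collected as
\begin{equation}
\begin{array}{l|cccccccc}
D & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11\\ \hline
\text{states of a basis} & 2 & 4 & 8 & 8 & 16 & 16 & 16 & 16\\
\text{fewest isotropic states} & 4 & 8 & 8 & 16 & 16 & 16 & 16 & 32\\
\text{regular basis} & \text{no} & \text{yes} & \text{yes} & \text{yes} &
\text{yes} & \text{yes} & \text{yes} & \text{no}
\end{array}
\end{equation}
Five and seven dimensions are intermediate cases: the singular axis can be
removed without doubling, but full rotational symmetry cannot be kept. The
last two columns bear on the possible relation with $M$-theory that motivated
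Ref.~\cite{Nieto}. The $32$-component spinor of eleven dimensions has no
regular Elko basis, while each of its non-zero Kaluza-Klein modes on a circle
gives an isotropic Elko basis in ten dimensions.

The derivation of (\ref{elko}) and of dual helicity from (\ref{dirac}) also
works with several times. One replaces $\Gamma^{0}$ in (\ref{h}) by the
$\Gamma$-matrix of the unit vector along the temporal part of the momentum.
This matrix is antisymmetric, has square $-1$ and anticommutes with $X$ and
the spatial $\Gamma^{i}$, which is all that was used. In $(2+2)$-dimensions
the $\Gamma^{\mu}$ are real $4\times 4$ matrices, and their product $X$
satisfies (\ref{X}). Hence (\ref{xi}) gives four-component Elko spinors in
that signature, coming from the massless Dirac equation with two times and
three space dimensions.

Finally, let us make the scope of these results precise. They concern the
spinors and spin sums of free fields, with the dual (\ref{dual}) and the
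conditions (\ref{axioms}), and results B, C and D assume a single time. We do
not claim that the Dirac and Elko Lagrangians are equivalent. Also, isotropy
is weaker than locality, since by (\ref{K}) a non-local term remains whenever
$G\neq 0$. For $D\equiv 3,4$ with $D>4$ and one flavor, we have shown that a
regular system needs more than $N_{D}/2$ states and that $N_{D}$ suffice. We
have not determined the exact minimum in those dimensions.

\end{document}
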